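\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\PP}{\mathcal{P}_g(\mathfrak{n})}
\newcommand{\XX}{\widehat{\chi}_{g,k}(\mathfrak{n})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Projective structures with prescribed framed monodromy]{An elementary construction of\\ meromorphic projective structures\\ with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Mj proved that the monodromies of meromorphic projective structures with poles of given orders, all at least three, are exactly the non-degenerate framed representations. We give an elementary proof that uses neither the grafting theory of crowned surfaces nor Fock--Goncharov coordinates. The developing map is written down tile by tile, and one inequality, obtained from the bounds of Koebe and Kraus--Nehari, shows both that the ends are punctures and that the Schwarzian derivative has poles there.
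\end{abstract}

\maketitle

\section{Introduction}

Fix a genus $g\geq 0$ and pole orders $\mathfrak{n}=(n_1,\ldots,n_k)$, with $k\geq 1$ and all $n_i\geq 3$. Our only further assumption is
\begin{equation}\label{hyp}
4g-4+n_1+\cdots+n_k>0,
\end{equation}
which excludes just the sphere with a single pole of order three or four. In particular, \eqref{hyp} holds when the punctured surface has negative Euler characteristic. Write $\PP$ for the set of marked meromorphic projective structures with this genus and these pole orders. Such a structure has
\begin{itemize}
\item a holonomy representation $\rho$ with values in $\pslc$, and
\item a framing $\beta$, which lists the limits of the developing map in the $n_i-2$ Stokes directions at the $i$-th pole.
\end{itemize}
The pair $(\rho,\beta)$ is a \textit{framed representation}, and this defines the monodromy map
\[
\Phi:\PP\to\XX .
\]
The pair is \textit{non-degenerate} if consecutive values of $\beta$ are distinct and $\beta$ takes at least three values. Precise definitions are in \S2.

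The purpose of this note is to give a simpler proof of the following result.

\begin{thm}\label{thm1}
A framed representation lies in the image of $\Phi$ if and only if it is non-degenerate.
\end{thm}

In negative Euler characteristic this is the main theorem of Gupta and Mj \cite{GM20}, a counterpart of the theorem of Gallo, Kapovich and Marden \cite{GKM} for closed surfaces. The ``only if'' part is due to Allegretti and Bridgeland \cite[Theorem 6.1]{AB}, who asked about the converse. The case $g=0$, $k=1$ goes back to Nevanlinna \cite{Nev} and Sibuya \cite{Sib}.

The proof in \cite{GM20} takes a triangulation from \cite[Theorem 9.1]{AB}, uses the coordinates of \cite{FG} to build a pleated plane in $\mathbb{H}^3$, straightens it to a crowned hyperbolic surface with a measured lamination, and grafts. The analytic difficulty is to show that the resulting structure is meromorphic with the right pole orders, and this is taken from \cite{GM21}. Ghosh and Gupta \cite{GG} later allowed regular singularities as well. They rely on the same construction at irregular poles, and they deduce the ``only if'' part from a grafting parametrization.

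We keep the plan of Gupta and Mj: triangulate, insert a lune along each interior edge, and attach an infinite lune (a logarithmic end, in Nevanlinna's language) along each boundary edge. We carry it out directly in $\cp$, with round disks as the triangles, so that there is no holonomy to compute. The main simplification is in the analytic step. Let $z$ identify an end of the surface with an annulus centered at $0$. If the developing map $f$ is the exponential function on an embedded coordinate disk of radius $d$ in that end, then at the center of the disk its Schwarzian derivative satisfies
\[
\bigl|z^2\{f,z\}\bigr|\ \geq\ (d^2-12)/32 .
\]
In our construction $d\to\infty$ as we go out the end. So the holomorphic function $z^2\{f,z\}$ tends to infinity, which forces the end to be a puncture and $\{f,z\}$ to have a pole. A winding number then gives the order of the pole.

Applying Koebe's theorem in a logarithmic coordinate is a device of Eremenko and Lyubich \cite{EL}. The closest classical analogue of our analytic step is the theorem of Nevanlinna \cite{Nev} and Elfving \cite{Elf} that a meromorphic function on $\mathbb{C}$ whose inverse has finitely many singularities has rational Schwarzian derivative. It was proved by rational approximation, and again by Langley \cite{Lan1} using Wiman--Valiron theory; see also \cite{Lan2}. We do not use that theorem.

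Apart from basic surface topology and Riemann surface theory, we quote only the two bounds \eqref{koebe} for univalent functions and the Liouville--Green asymptotics (Theorem \ref{lg}), which are needed to define $\Phi$ in the first place. The two results of \cite{AB} mentioned above are reproved as Proposition \ref{nec} and Lemma \ref{tri}. Those short proofs, by a degree count and by flips, are in the spirit of the original ones.

\section{Preliminaries}

\subsection{Marked bordered surfaces}

Let $S$ be a compact connected oriented surface of genus $g$ with $k$ boundary circles, the $i$-th of which carries $n_i-2$ marked points. These points cut $\partial S$ into \textit{boundary arcs}. We write $X$ for the interior of $S$, and $\widetilde{X}\subset\widetilde{S}$ for the universal covers, with deck group $\Gamma$. The lifts of the marked points form a set $\mathcal{F}_\infty\subset\partial\widetilde{S}$. A \textit{collar} of a boundary circle $C$ is an open annulus $A\subset X$ such that $A\cup C\cong C\times[0,1)$ is a neighborhood of $C$.

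A \textit{triangulation} presents $S$ as a finite union of triangles with some sides glued in pairs, so that the vertices are the marked points and the unglued sides are the boundary arcs. One exists because, by \eqref{hyp}, $S$ is not a disk with one or two marked points. Gluing two sides of one triangle would create an interior vertex. Hence each interior edge lies between two different triangles, and can be \textit{flipped}, that is, replaced by the other diagonal of the quadrilateral they form.

\subsection{Framed representations}

A \textit{framed representation} consists of a homomorphism $\rho:\Gamma\to\pslc$ and a $\rho$-equivariant map $\beta:\mathcal{F}_\infty\to\cp$. The points of the moduli stack $\XX$ are such pairs up to the action of $\pslc$. We call $\beta(v)$ the \textit{label} of $v$. The pair is \textit{non-degenerate} if
\begin{itemize}
\item[(N1)] the two ends of each lifted boundary arc have different labels, and
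\item[(N2)] there are at least three different labels.
\end{itemize}
This agrees with the definition in \cite{AB,GM20}. Indeed, (N1) is the negation of their condition (D1). When it holds, the set of labels is $\rho$-invariant and has at least two elements, so their condition (D2), that all labels lie in an invariant pair, is the negation of (N2).

\subsection{Meromorphic projective structures}\label{mero}

A projective structure on $X$ with holonomy $\rho$ is given by a \textit{developing map}, that is, a $\rho$-equivariant orientation-preserving local homeomorphism $f:\widetilde{X}\to\cp$. It makes $X$ a Riemann surface. In a holomorphic coordinate $z$ we put
\[
Q=-2\{f,z\},\qquad \{f,z\}=(f''/f')'-\tfrac12(f''/f')^2 .
\]
The function $Q$ is holomorphic and independent of the branch of $f$, and $f$ is a ratio of two independent solutions of $4u''=Qu$.

An end of $X$ is a \textit{pole of order} $m+2\geq 3$ if it is conformally a punctured disk, with coordinate $z$ vanishing at the puncture, and $Q$ has a pole of that order at $0$. After multiplying $z$ by a constant, we then have
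\begin{equation}\label{norm}
Q\,dz^2=(1+O(z))\,d\xi^2,\qquad \xi=z^{-m/2}.
\end{equation}
The $m$ \textit{Stokes directions} are $\arg z=\theta_j:=2\pi j/m$. As in \cite{AB}, they are the horizontal directions of $Q\,dz^2$. (Marking the horizontal directions of $-Q\,dz^2$ instead merely turns them all by $\pi/m$.)

Suppose that the ends are poles of orders $n_1,\ldots,n_k$, and let $\widehat{X}$ be obtained from $X$ by adding the circle of directions at each pole. A \textit{marking} is an orientation-preserving homeomorphism $S\to\widehat{X}$ taking the marked points onto the Stokes directions. A structure together with a marking defines a point of $\PP$.

The framing comes from the following classical result; see \cite[\S7.4]{Hil} or \cite[Chapter 6]{Olv}, where the pole is placed at infinity.

\begin{thm}[Liouville--Green asymptotics]\label{lg}
Let $Q$ satisfy \eqref{norm}. On the sector $\theta_j-\pi/m<\arg z<\theta_{j+1}+\pi/m$ in the universal cover of a small punctured disk, let $Z$ be a primitive of $Q^{1/2}dz$ with $Z\sim\xi$. Then $4u''=Qu$ has solutions
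\[
u_\pm=(1+o(1))\,Q^{-1/4}e^{\pm Z/2}\qquad (z\to 0),
\]
uniformly on closed subsectors.
\end{thm}

The ratio $u_+/u_-$ tends to $0$ in one of the directions $\theta_j,\theta_{j+1}$ and to $\infty$ in the other. So $u_\pm$ are independent, $f=M(u_+/u_-)$ for a M\"obius map $M$, and the limits of $f$ in these two directions are $M(0)$ and $M(\infty)$. Identifying $\widehat{X}$ with $S$ by the marking, we can therefore set
\begin{equation}\label{frame}
\beta(v)=\lim_{\widetilde{X}\ni x\to v}f(x),\qquad v\in\mathcal{F}_\infty .
\end{equation}
The map $\Phi$ sends the marked structure to $(\rho,\beta)$.

\begin{prop}[Allegretti--Bridgeland]\label{nec}
Every framed representation in the image of $\Phi$ is non-degenerate.
\end{prop}

\begin{proof}
Condition (N1) holds because $M(0)\neq M(\infty)$. If (N2) fails, we may assume that the set of labels is $\{0,\infty\}$. This set is $\rho$-invariant, so $\psi=(df/f)^2$ descends to a meromorphic quadratic differential on $X$. It has no zeros, since $f$ is locally injective. On each sector of Theorem \ref{lg} the map $M$ preserves $\{0,\infty\}$, so $f=c\,(u_+/u_-)^{\pm1}$ and
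\[
(f'/f)^2=W^2/(u_+u_-)^2=(1+o(1))\,W^2Q,
\]
where the Wronskian $W$ of $u_\pm$ is a non-zero constant. Thus $\psi$ has a pole of order $n_i$ at the $i$-th puncture. Its divisor on the compactified surface has degree $4g-4$, so $4g-4\leq-\sum n_i$. This contradicts \eqref{hyp}.
\end{proof}

\subsection{An inequality for the Schwarzian derivative}

Let $z(\zeta)$ be an injective holomorphic function without zeros on a disk of radius $d$. At the center of the disk,
\begin{equation}\label{koebe}
|z|\geq \frac{d}{4}\,|z'| \qquad\text{and}\qquad |\{z,\zeta\}|\leq \frac{6}{d^2}.
\end{equation}
The first bound is Koebe's one-quarter theorem and the second is the Kraus--Nehari bound \cite{Neh}. Both follow from the area theorem; see \cite{Dur}.

\begin{lem}\label{key}
Consider a projective structure on a domain $A\subset\mathbb{C}\setminus\{0\}$, with holomorphic developing map $f$ and $Q=-2\{f,z\}$. Let $z(\zeta)$ embed a disk of radius $d$ holomorphically in $A$, so that $f(z(\zeta))=M(e^\zeta)$ for a M\"obius map $M$. Then at the center of the disk
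\[
\bigl|Q\cdot(z')^2-1\bigr|\leq\frac{12}{d^2}\qquad\text{and}\qquad |z^2Q|\geq\frac{d^2-12}{16}.
\]
\end{lem}

\begin{proof}
The chain rule gives $-\tfrac12=\{e^\zeta,\zeta\}=\{f,z\}(z')^2+\{z,\zeta\}$, that is, $Q\cdot(z')^2=1+2\{z,\zeta\}$. By \eqref{koebe} this proves the first inequality, and then $|z^2Q|\geq (d^2/16)\,|Q\cdot(z')^2|\geq(d^2-12)/16$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By Proposition \ref{nec}, it remains to realize a given non-degenerate pair $(\rho,\beta)$. We shall put a projective structure on the interior $X$ of $S$ itself, and the marking will extend the identity map.

\subsection{Framed representation $\longrightarrow$ triangulation}

\begin{lem}[Allegretti--Bridgeland]\label{tri}
There is a triangulation of $S$ such that each triangle of its lift to $\widetilde{S}$ has three different labels.
\end{lem}

\begin{proof}
Call an edge, and each of its lifts, \textit{bad} if the ends of a lift have equal labels. By (N1), bad edges are interior. Any triangulation with the least possible number of bad edges has the following property, since otherwise a flip would lower that number:
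\begin{itemize}
\item[($*$)] in $\widetilde{S}$, the two vertices opposite a bad edge have equal labels.
\end{itemize}
Take such a triangulation and suppose that it has a bad edge. Then some lifted triangle has all its labels in a two-point set $E$. By (N2) and connectedness, there is a triangle $\Delta$ with labels in $E$ that shares a side $e'$ with a triangle $\Delta'$ whose third label $c$ is not in $E$. By ($*$), $e'$ is not bad. So we can write $E=\{a,b\}$, where $\Delta$ has labels $a,a,b$ and $\Delta'$ has labels $a,b,c$.

Let $e$ be the bad side of $\Delta$, and let $\Delta''$ be the other triangle containing $e$. By ($*$) its labels are $a,a,b$. It is not a $\Gamma$-translate of $\Delta$, to which it is adjacent (see \S2.1), nor of $\Delta'$, which has three different labels. So $\Delta''$ survives when we flip the image of $e'$ in $S$. The edge replacing $e'$ has labels $a,c$, so the number of bad edges is still minimal. But the vertices opposite $e$ now have labels $b$ and $c$, contradicting ($*$).
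\end{proof}

\subsection{Triangulation $\longrightarrow$ projective structure}

\subsubsection{The developing map}

Take a triangulation as in Lemma \ref{tri}. Thicken each interior edge to an \textit{inner bigon} with the same endpoints, and each boundary arc to an \textit{outer bigon} having that arc as one side. The triangles and bigons tile $S$, and we lift this tiling to $\widetilde{S}$. The lifted tiles are embedded closed disks, permuted freely by $\Gamma$. We define $f$ on one tile from each orbit, triangles first, and extend it $\rho$-equivariantly.

\smallskip
\textit{Triangles.} The three labels of a triangle $\Delta$, in their cyclic order, lie on the oriented boundary of a unique closed round disk in $\cp$. Let $f$ map $\Delta$ onto this disk by an orientation-preserving homeomorphism taking each vertex to its label.

\smallskip
\textit{Bigons.} Let a bigon $B$ share a side $\sigma$ with a triangle $\Delta$. Choose a M\"obius map $M_B$ taking the lower half-plane to $f(\Delta)$ and the positive real axis to $f(\sigma)$. If $B$ is inner, with other side $\sigma'$, then $f(\sigma')$ is a circular arc with the same ends as $f(\sigma)$. So $M_B^{-1}f(\sigma')$ is a ray $\arg w=h$, where $0<h\leq2\pi$. If $B$ is outer, put $h=\infty$. We define
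\[
f=M_B(e^{\zeta_B})\ \text{ on } B\cap\widetilde{X},\qquad \zeta_B:B\cap\widetilde{X}\to\{\zeta\in\mathbb{C}: 0\leq\Im\zeta\leq h\},
\]
where $\zeta_B$ is an orientation-preserving homeomorphism chosen as follows. Compactify the target to a closed disk, by adding the two points $\Re\zeta=\pm\infty$ if $h<\infty$, and the semicircle of directions $0\leq\arg\zeta\leq\pi$ if $h=\infty$. Send $\sigma$ to $\mathbb{R}$ and $\sigma'$ to $\mathbb{R}+ih$ so that the formula agrees with the values of $f$ already defined there. If $B$ is outer, send its boundary arc to the semicircle. Then extend this homeomorphism of circles over the disks.

\smallskip
On each tile $f$ is locally injective and preserves orientation, so near a point on a common side, two tiles go to opposite sides of a circular arc. No vertex lies in $\widetilde{X}$. Hence $f:\widetilde{X}\to\cp$ is a local homeomorphism, and it defines a projective structure on $X$ with holonomy $\rho$, in which each $\zeta_B$ is a holomorphic coordinate.

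Let $K$ be the part of $\widetilde{X}$ covered by the triangles and inner bigons. Only finitely many tiles meet at a vertex $v\in\mathcal{F}_\infty$, so by construction
\begin{equation}\label{limit}
f(x)\to\beta(v)\quad\text{as } x\to v \text{ in } K.
\end{equation}

\subsubsection{Half-planes near the boundary}

To apply Lemma \ref{key} at all points near $\partial S$, we continue the coordinates of the outer bigons across $K$.

\begin{lem}\label{half}
Let $A$ be a collar of a boundary circle $C$, and let $B\subset\widetilde{S}$ be an outer bigon whose boundary arc lies over $C$. Let $\iota:\{\Im\zeta\geq0\}\to X$ be $\zeta_B^{-1}$ followed by the projection to $X$. For large $R$, the map $\iota$ continues analytically to $\{\Re\zeta>R\}$ and $\{\Re\zeta<-R\}$, with the following properties.
\begin{itemize}
\item[(a)] On each of these two half-planes, and on $\{\Im\zeta>R\}$, the map $\iota$ is an embedding into $A$, and a branch of $f\circ\iota$ equals $M_B(e^\zeta)$.
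\item[(b)] As $x\in K$ tends to the vertex $\zeta_B=\pm\infty$ of $B$, its projection is eventually of the form $\iota(\zeta)$, with $\Re\zeta\to\pm\infty$ and $|\Im\zeta|\leq N$ for a constant $N$.
\end{itemize}
\end{lem}

\begin{proof}
The claims about $\{\Im\zeta>R\}$ hold by construction. Normalize $M_B$ to be the identity, and let $v$ be the vertex $\zeta_B=+\infty$, so that $\beta(v)=\infty$. The other vertex is treated in the same way, using $1/f$.

The tiles at $v$ form a finite fan, which starts with $B$ and ends with another outer bigon. Take $r=e^R$ larger than the moduli of the labels of all their other vertices. Let $U$ be the set of points of $\widetilde{X}$ in the fan at which $|f|>r$. It is open, because the side opposite $v$ in each triangle maps to a segment inside $\{|w|<r\}$.

Each triangle of the fan maps onto a Euclidean half-plane, and on each bigon $f=a+ce^{\pm\zeta}$ in its own coordinate. So every tile of the fan develops as a Euclidean sector
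\[
f=a+te^{i\phi},\qquad t>0,\quad \phi\in I,
\]
whose apex $a$ is a label with $|a|<r$. The interval $I$ is a half-line for the two outer bigons and is compact otherwise. A ray from $a$ crosses each circle $|w|=s>r$ exactly once, so $(\phi,|f|)$ identifies the part of $U$ in this tile with $I\times(r,\infty)$. Joining the intervals end to end gives $U\cong\mathbb{R}\times(r,\infty)$, with second coordinate $|f|$.

In particular, $\log f$ has a branch on $U$ that equals $\zeta_B$ on $U\cap B$. On each tile $\arg f-\phi$ is bounded, since $|a/f|<1$. Along each line $\{|f|=s\}$ in $U$, the function $\arg f$ is therefore unbounded at both ends. It is also locally injective, hence strictly monotone. Thus $\log f$ maps $U$ biholomorphically onto $\{\Re\zeta>R\}$, and its inverse gives the continuation of $\iota$. As $\arg f$ is bounded on $U\cap K$, part (b) follows from \eqref{limit}.

It remains to see that $U$ embeds in $A$ for large $r$. The part of the fan not lying over $A\cup C$ is compact, and $f$ (extended to the vertices by $\beta$) is finite and continuous on it. So $U$ avoids that part once $r$ is large. Next, if $U$ meets $\gamma U$ for some $\gamma\neq1$, then $\gamma v$ is another vertex of the fan. There are finitely many $\gamma$ with the latter property, and each has $\rho(\gamma)(\infty)=\beta(\gamma v)\neq\infty$. For large $r$, these $\rho(\gamma)$ move $\{|w|>r\}$ off itself, so $U\cap\gamma U=\emptyset$.
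\end{proof}

\subsection{Projective structure $\longrightarrow$ poles}

Fix a boundary circle $C$, with $m=n_i-2$ marked points, and a collar $A$ of $C$. By the uniformization of annuli \cite[\S IV.6]{FK}, there is a biholomorphism
\[
z:A\to\{r_0<|z|<r_1\},\qquad 0\leq r_0<r_1\leq\infty,
\]
under which approaching $C$ corresponds to $|z|\to r_0$. Put $Q=-2\{f,z\}$.

Apply Lemma \ref{half} to one lift of each of the $m$ outer bigons along $C$, with common constants $R$ and $N$. The resulting maps $\iota_1,\ldots,\iota_m$ are defined outside a bounded subset of the half-plane
\[
H=\{\Im\zeta\geq-N\}.
\]
As $\zeta\to\infty$ in $H$, the number $d=\max(\Im\zeta,|\Re\zeta|)-R$ tends to infinity, and the disk of radius $d$ about $\zeta$ lies in one of the three half-planes in (a). Also $\iota_j(\zeta)$ approaches $C$, because (a) holds for every collar. Regarding $z$ as a function of $\zeta$ through $\iota_j$, we obtain from Lemma \ref{key} that
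\begin{equation}\label{two}
z^2Q\to\infty\quad\text{and}\quad Q\cdot(dz/d\zeta)^2\to1\qquad\text{as }\zeta\to\infty\text{ in }H.
\end{equation}

\subsubsection{The end is a pole}

A sequence in $X$ approaching $C$ has a subsequence that either stays in one outer bigon along $C$, or lifts to a sequence in $K$ converging to a vertex of one of the chosen bigons. In either case the subsequence has the form $\iota_j(\zeta)$ with $\zeta\to\infty$ in $H$; in the second case this is (b). So \eqref{two} shows that $z^2Q\to\infty$ uniformly as $|z|\to r_0$.

If $r_0$ were positive, Cauchy's formula on circles shrinking to $|z|=r_0$ would make every Laurent coefficient of $1/(z^2Q)$ vanish, which is absurd. Hence $r_0=0$, and $z^2Q$ has a pole at $0$ of some order $\mu\geq1$. That is, the end is a pole of order $\mu+2$.

\subsubsection{The order of the pole}

Rescale $z$ as in \eqref{norm}, with $\xi=z^{-\mu/2}$. By \eqref{two}, $(d\xi/d\zeta)^2\to1$ as $\zeta\to\infty$ in $H$. For large $L$ the set $H\cap\{|\zeta|\geq L\}$ is connected and simply connected, so $\xi$ has a branch on it, and $d\xi/d\zeta\to\pm1$ with a fixed sign. Integrating along radial segments gives $\xi/\zeta\to\pm1$. Taking arguments, we find
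\begin{equation}\label{arg}
\arg z=\alpha_j-\frac{2}{\mu}\arg\zeta+o(1)\qquad\text{as }\zeta\to\infty\text{ in }H,
\end{equation}
where $-\pi/2<\arg\zeta<3\pi/2$ and $\alpha_j\in(2\pi/\mu)\mathbb{Z}$ is a Stokes direction.

It follows that $z/|z|$ extends continuously from $A$ to $A\cup C$. Indeed, on each outer bigon this is \eqref{arg}, since $\arg\zeta\in[0,\pi]$ parametrizes the boundary arc. If instead we approach a marked point through the projection of $K$, then by (b) we have $\arg\zeta\to0$ or $\pi$ in the coordinate of the outer bigon on either side. So by \eqref{arg} the limit of $z/|z|$ exists, and it agrees with the limits from both sides.

By \eqref{arg}, along each positively oriented boundary arc the extension turns clockwise, strictly monotonically, through the angle $2\pi/\mu$ from one Stokes direction to the next. Its total turning along $C$ is thus $2\pi m/\mu$. But $z/|z|$ has degree $\pm1$ on a core curve of $A$, and hence on $C$. Therefore $\mu=m$, and the pole has order $n_i$. Moreover, $z/|z|$ maps $C$ homeomorphically onto the circle of directions, taking the marked points onto the Stokes directions.

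\subsubsection{Concluding the proof}

The argument applies to every boundary circle. So our structure has poles of orders $n_1,\ldots,n_k$, and the identity map of $X$ extends to a continuous bijection of compact surfaces $S\to\widehat{X}$, which is a marking. This gives a point of $\PP$. Its holonomy is $\rho$ by construction, and its framing is $\beta$ by \eqref{frame} and \eqref{limit}. Theorem \ref{thm1} follows. \qed

\end{document}
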